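\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\newcommand{\B}{\mathsf{B}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nm}[2]{\|#1\|_{[#2]}}
\newcommand{\nw}[1]{\|#1\|_{\omega}}
\newcommand{\step}[2]{\par\medskip\noindent{\it Step\##1. #2.}}

\begin{document}

\title[Self-confinement by biased velocity jumps]{Self-confinement by biased velocity jumps:\\ global convergence to a single bacterial cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}

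\begin{abstract}
We study the one-dimensional run-and-tumble equation with a continuum of velocities, coupled to a chemo-attractant which is produced by the cells, diffuses, and decays. The bias is assumed weak, and the range of the signal long compared to the size of a cluster. We prove that every solution with an exponential moment converges exponentially fast to a single stationary cluster. The conditions on the parameters do not depend on the initial datum, which may consist of any number of arbitrarily distant aggregates. The time needed for merging is at most exponential in the initial diameter, and our bound is optimal up to a constant factor. The proof rests on a Lyapunov functional which locates the edges of the population.
\end{abstract}

\maketitle

\section{Introduction}

Particles can be confined without a force field, if their velocity is randomized more often when they move away from the origin than when they approach it. Calvez, Raoul and Schmeiser \cite{CRS} proved this for a linear kinetic equation, by constructing an exponentially decaying equilibrium and showing that it is exponentially attracting. When the bias comes from a signal emitted by the particles themselves, no origin is prescribed. The population could then split, drift, or oscillate, and it is not clear that it ends up as one aggregate at rest.

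This is the situation of {\it Escherichia coli} in the experiments of \cite{Mittal}, where the cells gather in clusters under the influence of an attractant that they excrete. Their motion consists of runs and tumbles \cite{BerBro}, and is described by a kinetic equation \cite{Alt,ODA} for the density $f(t,x,v)$ of cells with position $x\in\R$ and velocity $v\in V=[-1/2,1/2]$:
\begin{gather}
\partial_t f+v\partial_x f=\int_V\big(K(v')f(v')-K(v)f(v)\big)\,dv'\,,\qquad K=1-\chi\sign(v\,\partial_xS)\,,\label{kinetic}\\
-\partial_x^2S+\beta^2S=\rho_f:=\int_V f\,dv\,.\label{signal}
\end{gather}
Here $\chi\in(0,1)$ is the strength of the bias, and $\beta^2\ge0$ is the degradation rate of the quasi-stationary signal $S$. The linear model of \cite{CRS} is obtained by freezing $K=1+\chi\sign(xv)$. We denote by $g$ its equilibrium of unit mass.

The absence of the coupling \eqref{signal} is singled out in \cite{CRS} as the main shortcoming of the linear model, and convergence to a steady state for nonlinear models is expected there on numerical grounds. The linear theory has since been extended to all dimensions by Mischler and Weng \cite{MW} and by Evans and Yolda\c{s} \cite{EY}. The latter also treat a small nonlinear perturbation of a prescribed signal. Both papers leave the coupling \eqref{signal} open. The existence of a stationary cluster for the nonlinear system is contained in the work of Calvez on travelling pulses \cite{Calvez}.

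The closest results on the dynamics are local. Calvez and Hoffmann \cite{CH} proved stability of the cluster for the drift-diffusion analogue of \eqref{kinetic}--\eqref{signal}, under small perturbations for which $S$ has a single peak, and proposed the kinetic problem as a main perspective. For the kinetic model with two velocities, Calvez, Favre and Hoffmann \cite{CFH} obtained stability under small perturbations when $\beta=0$, and linearized stability when $\beta>0$. Large data have been treated for limiting equations. Without degradation, the drift-diffusion model is a viscous conservation law \cite[Appendix B]{CH}, to which the theory of viscous shocks applies \cite{FS,JR}. In a hydrodynamic limit one finds point aggregates which attract each other and stick \cite{JV}.

In this work we determine the long time behavior of \eqref{kinetic}--\eqref{signal} for arbitrary exponentially localized data, when $\chi$ and $\beta/\chi$ are below a universal constant: all the mass gathers in one translate of $g$. To our knowledge no convergence result far from equilibrium was available for this kinetic system, even for $\beta=0$.

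Although the diffusion limit plays a role in the proof, its usual form \cite{CMPS} is far from sufficient. For $\beta>0$, two clusters at distance $L$ interact with strength $e^{-\beta L}$. Since $L$ is arbitrary, this is smaller than any fixed approximation error. Moreover, the equation is homogeneous of degree one in $f$, so that arbitrarily small masses can form clusters of their own. Finally, $g$ is not a local equilibrium of the turning operator, and we know of no entropy for the coupled system.

The mechanism that we use can be seen on the macroscopic equation with $\beta=0$. The fraction $u(t,x)$ of cells to the right of $x$ then solves
\begin{equation}\label{macro}
\partial_tu=\frac1{12}\,\partial_x^2u-\frac14\,\partial_x\Big|u-\frac12\Big|\,.
\end{equation}
If a small fraction $\kappa$ of the cells is placed at $-\infty$, the others form a wave with speed $-\kappa/(4(1-\kappa))$. Thus the right edge of the population retreats at a speed \emph{proportional} to its distance from equilibrium. We shall prove a general form of this property, and show that the error of the diffusion approximation is small \emph{relative} to the same distance. The configuration behind the edge never has to be described.

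The results are stated in Section 2. Section 3 collects estimates which are uniform in the bias, and Section 4 is devoted to a dissipation inequality for \eqref{macro}. This inequality is transferred to the kinetic equation in Section 5. In Section 6 the two edges are brought together, and the optimality of the merging time is proved.

\section{Global attractivity of the stationary cluster}

For all $\beta\ge0$, equation \eqref{signal} is understood as
\begin{equation}\label{gradS}
\partial_xS(x)=\frac12\int_\R\sign(y-x)\,e^{-\beta|x-y|}\rho_f(y)\,dy\,.
\end{equation}
A \emph{solution} is a nonnegative $f\in C([0,\infty);L^1(\R\times V))$ satisfying \eqref{kinetic} in the sense of distributions with $K=1-\chi\sigma\sign(v)$, where $\sigma(t,x)\in[-1,1]$ is measurable and $\sigma\,\partial_xS=|\partial_xS|$. Any response is therefore allowed where the gradient vanishes.

Solutions exist for every nonnegative datum $f_I\in L^1$. Indeed, with $\sigma=\tanh(j\partial_xS)$ the nonlinearity is locally Lipschitz in $L^1$, and conservation of mass gives a global solution $f_j$. It is dominated by the solution of $\partial_t\bar f+v\partial_x\bar f=2\rho_{\bar f}$. By the averaging lemma for equi-integrable families \cite{GLPS}, the velocity averages of $f_j$ are compact in $L^1$, locally in time. Since $\sigma$ does not depend on $v$, this suffices to let $j\to\infty$. Uniqueness will not be needed, as our results hold for every solution.

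We make the following assumptions:
\begin{enumerate}[{\bf (H1)}]
\item $0<\chi\le\eps_0$ and $0\le\beta\le\eps_0\chi$,
\item $f_I\ge0$ has mass $M>0$, and $\iint f_I\,e^{\chi|x|}\,dv\,dx<\infty$.
\end{enumerate}
The cluster $g$ has width of order $1/\chi$, so the second condition in (H1) compares this width with the range $1/\beta$ of the signal. By Lemma \ref{lem:g} below, (H2) covers the nonnegative data in the space $L^2(dv\,dx/g)$ used in \cite{CRS}. We measure the initial spread by
\[
\ell=\frac1\chi\log\left(\frac1{M^2}\iint f_I\,e^{\chi x}\,dv\,dx\iint f_I\,e^{-\chi x}\,dv\,dx\right)\,,
\]
which lies between zero and the diameter of the support of $\rho_{f_I}$.

\begin{theorem}\label{thm:main}
There exist universal constants $\eps_0,c,C>0$ with the following property. Under \textbf{(H1--H2)}, $g$ is a stationary solution of \eqref{kinetic}--\eqref{signal}, and for every solution $f$ with datum $f_I$ there exists $x_\infty\in\R$ such that
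\[
\iint_{\R\times V}\big|f(t,x,v)-Mg(x-x_\infty,v)\big|\,e^{\chi|x-x_\infty|}\,dv\,dx\le CM\,e^{-c\chi^2(t-t_*)}\,,\qquad t\ge t_*\,,
\]
where
\[
t_*=C\left(\frac1{\chi^2}+\frac{e^{\beta\ell}-1}{\beta\chi}\right)\,.
\]
For $\beta=0$ the last fraction is read as $\ell/\chi$.
\end{theorem}

In particular, the class (H2) contains no other steady states, no travelling clusters, and no nonconstant time-periodic solutions. The proof also gives Lyapunov stability of the cluster, see \eqref{stability}. The waiting time cannot be improved, because of a slow motion similar to that of interfaces in \cite{CP}.

\begin{proposition}\label{prop:slow}
Assume \textbf{(H1)} with $\eps_0$ small enough, and let $f_I=g(\cdot-L/2)+g(\cdot+L/2)$ with $\beta L\ge C$. For every solution and every $t\le c\,e^{\beta L}/(\beta\chi)$, there exist $\xi^\pm$ such that
\[
|\xi^\pm\mp L/2|\le1/\beta\,,\qquad\|f(t)-g(\cdot-\xi^+)-g(\cdot-\xi^-)\|_{L^1}\le Ce^{-\beta L}\,.
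\]
Here $c,C>0$ are universal.
\end{proposition}

For this datum $\ell=L+O(1/\chi)$, so the two clusters remain apart during a fixed fraction of $t_*$.

\begin{remark}
We do not reach the full range of parameters. Strong bias, signals whose range is comparable to or shorter than the cluster, and higher dimensions are not covered. The constant $\eps_0$ is not computed.
\end{remark}

\subsection*{Rescaling and notation}
From now on we use the variables $\chi x$ and $\chi^2t$, and we set $\mu=\beta/\chi$. The rescaled $g$ is again normalized to unit mass, and $z_f$ denotes the right hand side of \eqref{gradS} with $\mu$ in place of $\beta$. The system becomes
\begin{equation}\label{scaled}
\partial_tf+\frac v\chi\,\partial_xf=\frac{\rho_f-f}{\chi^2}+\frac1\chi\,\B(\sigma f)\,,\qquad\sigma z_f=|z_f|\,,
\end{equation}
with $\B h=\sign(v)h-\int_V\sign(v')h(v')\,dv'$. For given $\sigma$, the first equation generates a positive and mass preserving linear evolution, which propagates exponential moments. We write $h=h_+-h_-$ and
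\[
Z_\theta(h)=\iint h\,e^{\theta x}\,dv\,dx\,,\qquad\nm h\theta=Z_\theta(|h|)\,,\qquad\nw h=\iint|h|\,\omega\,dv\,dx\,,\qquad\omega=e^{2x}+e^{-2x}\,.
\]
Functions of $x$ are regarded as functions of $(x,v)$. The tail $u_h(x)=\int_x^\infty\rho_h$ satisfies $Z_1(u_h)=Z_1(h)$ and $\nm{u_h}1\le\nm h1$. With $\zeta_h=\frac12e^{-\mu|\cdot|}*\rho_h$ we have
\begin{gather}
\partial_xz_h=-\rho_h+\mu\zeta_h\,,\qquad|z_h(x)|+|\zeta_h(x)|\le e^{-\theta x}\nm h\theta\quad\text{for }|\theta|\le\mu\,,\label{z1}\\
z_h(x)=\int_x^\infty\cosh(\mu(y-x))\,\rho_h(y)\,dy-\frac12\,e^{-\mu x}Z_\mu(h)\,.\label{z2}
\end{gather}
The equilibrium of \eqref{macro} is described by
\[
n_*=\frac32\,e^{-3|x|}\,,\qquad u_*=u_{n_*}\,,\qquad z_*=u_*-\frac12\,,\qquad\sigma_*=-\sign(x)\,.
\]

Throughout, $\chi$ and $\mu$ are smaller than a universal constant, at most $1/16$, which is decreased finitely many times. Constants $c,C$ are universal, and $C_T$ depends only on $T$. The symbol $o(1)$ stands for a quantity bounded in terms of $T,\chi,\mu$ alone, the bound tending to zero as $(\chi,\mu)\to0$ for fixed $T$. None of these bounds depends on the solution.

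\section{Estimates uniform in the bias}

Differences of solutions satisfy equations of the form
\begin{equation}\label{source}
\partial_th+\frac v\chi\,\partial_xh=\frac{\rho_h-h}{\chi^2}+\frac1\chi\,\B F\,,\qquad\text{{\it i.e.}}\qquad h(t)=\U_th(0)+\int_0^t\frac1\chi\,\U_{t-s}\B F(s)\,ds\,,
\end{equation}
where $\U_t$ is the semigroup of the unbiased process. A direct computation gives
\begin{equation}\label{moment}
\frac d{dt}\iint h\,(1+\chi\theta v)\,e^{\theta x}\,dv\,dx=\iint\big(\theta^2v^2h+\theta|v|F\big)\,e^{\theta x}\,dv\,dx\,.
\end{equation}
We need the diffusion limit of $\U_t$ in operator norm. Let $\Gamma_t$ be the heat kernel of $\frac1{12}\partial_x^2$.

\begin{lemma}\label{lem:U}
For $|\theta|\le2$ and $0<t\le T$,
\begin{gather}
\nm{\U_th}\theta+t^{1/2}\nm{\chi^{-1}\U_t\B h}\theta\le C_T\nm h\theta\,,\label{U1}\\
\nm{\U_th-\Gamma_t*\rho_h}\theta+t^{1/2}\Big\|\chi^{-1}\U_t\B h+\partial_x\Gamma_t*\int_V|v|h\,dv\Big\|_{[\theta]}\le o(1)\,t^{-1/4}\nm h\theta\,.\label{U2}
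\end{gather}
\end{lemma}

\begin{proof}
The bound on $\U_t$ follows from \eqref{moment} and positivity. It implies the second bound in \eqref{U1} when $\tau:=t/\chi^2\le1$.

\step1{The law of the displacement} Let $p_t$ be the density of the displacement of an unbiased particle with uniformly distributed initial velocity. A Poisson process of rate one cuts $[0,\tau]$ into intervals of lengths $s_0,\dots,s_J$. Then $p_t=\mathbb E\,q$, where $q$ is the conditional density of $\chi\sum s_iv_i$, the $v_i$ being independent and uniform on $V$. As a convolution of centered uniform densities, $q$ is even and log-concave. Its variance is $\varsigma^2=\frac{\chi^2}{12}\sum s_i^2$, and $\int q\,e^{4|x|}\le2e^{8\varsigma^2}$. At $x_0=e/(2q(0))$ we have $q(x_0)\le q(0)/e$, so $q(x)\le q(0)e^{1-|x|/x_0}$ by log-concavity. This gives $q(0)\le C/\varsigma$. By monotonicity on each half-line,
\begin{equation}\label{qprime}
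\int|q'|\,e^{2|x|}=2q(0)+2\int q\,e^{2|x|}\,,
\end{equation}
where $q'$ is a measure if $J=0$. Since $\sum s_i^2\ge\tau^2/(J+1)$, we have $\mathbb E\,\varsigma^{-2}\le36/t$ for $\tau\ge1/2$. Also $\int p_t\,e^{4|x|}\le C_T$ by \eqref{moment}. Hence the second moment of \eqref{qprime} is at most $C_T/t$, and
\[
\int|p_t'|\,e^{2|x|}\le C_T\,t^{-1/2}\,,\qquad\tau\ge1/2\,.
\]

Now let $\chi\to0$ and $t\to t_0>0$. Almost surely $\varsigma^2\to t_0/6$ and $\chi\max s_i\to0$, so $q\to\Gamma_{t_0}$ weakly by Lindeberg's theorem. By monotonicity the convergence is pointwise for $x\ne0$. Since $\log q$ is concave, $q$ and its one-sided derivatives then converge everywhere \cite[Theorems 10.8 and 24.5]{Rock}. The quantity \eqref{qprime} converges as well, so $\int|q'-\Gamma_{t_0}'|e^{2|x|}\to0$ almost surely by Scheff\'e's lemma. The second moment bound allows us to take expectations. Thus $p_t'\to\Gamma_{t_0}'$, and therefore $p_t\to\Gamma_{t_0}$, in total variation with weight $e^{2|x|}$.

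\step2{The first and the last run} Conditioning on the durations $a$ and $b$ of these two runs gives
\[
\U_th(x,v)=\iint_{\substack{a,b>0\\ a+b\le\tau/2}}e^{-a-b}\int_V\big(p_{t-\chi^2(a+b)}*h(\cdot,v')\big)(x-\chi av'-\chi bv)\,dv'\,da\,db+\mathsf R_th(x,v)\,.
\]
The kernel of $\mathsf R_t$ is positive, has mass $(1+\tau/2)e^{-\tau/2}$, and moves particles by at most $\chi\tau/2$. Its norm is thus at most $Ce^{-\tau/4}$, which is harmless even after division by $\chi$. When $h$ is replaced by $\B h$, whose velocity average vanishes, we may replace $p(\cdot-\chi av'-\chi bv)$ by
\[
p(\cdot-\chi av'-\chi bv)-p(\cdot-\chi bv)=-\chi av'\int_0^1p'(\cdot-r\chi av'-\chi bv)\,dr\,.
\]
The shifts increase the norms by at most $e^{\chi(a+b)}$, and \eqref{U1} follows from Step 1. We have $\int_Vv\,\B h\,dv=\int_V|v|h\,dv$ and $\iint ae^{-a-b}\,da\,db=1$. By Step 1 and dominated convergence, the norms of both operators in \eqref{U2} therefore tend to zero, locally uniformly in $t>0$. As they are bounded on $(0,T]$, we obtain \eqref{U2}.
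\end{proof}

We shall use Gronwall's lemma in the following form \cite[Section 7.1]{Henry}: a bounded function with $0\le y(t)\le At^{-\gamma}+C_T\int_0^t(t-s)^{-1/2}y(s)\,ds$, where $\gamma\in\{0,1/4\}$, satisfies $y(t)\le C_TAt^{-\gamma}$ on $(0,T]$. For instance, if \eqref{source} holds with $F=\sigma h+F_0$ and $|\sigma|\le1$, then
\begin{equation}\label{duhamel}
\sup_{t\le T}\nm{h(t)}\theta\le C_T\Big(\nm{h(0)}\theta+\sup_{t\le T}\nm{F_0(t)}\theta\Big)\,,\qquad|\theta|\le2\,.
\end{equation}
Next we turn to the linear model of \cite{CRS}, that is $\sigma=\sigma_*$, whose semigroup is denoted by $\PP_t$.

\begin{lemma}\label{lem:g}
The following properties hold.
\begin{enumerate}[\rm(i)]
\item $g(x,v)=\frac32e^{-\lambda|x|}(1+O(\chi))$ uniformly in $(x,v)$, with $\lambda=3+O(\chi)$.
\item $\sigma_*z_g\ge c\min(1,|x|)\,e^{-\mu|x|}$, so that $g$ solves \eqref{scaled}. Moreover $z_g/z_*\to1$ uniformly on bounded sets as $(\chi,\mu)\to0$.
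\item If $|\sigma|\le1$ and $\sigma z_f=|z_f|$, then
$\nw{(\sigma-\sigma_*)g}\le C\int|\sigma-\sigma_*|\,e^{-|x|/2}\,dx\le C\nm{f-g}\mu$.
\item $\nw{g(\cdot-\xi)-g}\le C|\xi|\,e^{2|\xi|}$.
\item $\nw{\PP_th}\le Ce^{-ct}\nw h+C\nm h0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We recall the construction of \cite[Theorem 1 and its proof]{CRS}, in the original variables. Let $K_+=1+\chi\sign(v)$ and $G=(K_+-\alpha v)^{-1}>0$, where $\alpha>0$ is determined by $\int_VvG\,dv=0$. Then $g(x,v)=g(-x,-v)$, and $g=e^{-\alpha x}G(v)U(x,v)$ for $x\ge0$. Here $U$ is a bounded positive solution of the Milne problem
\[
vG\,\partial_xU+U=A(x):=\int_VK_+GU\,dv\,.
\]
Constants solve this equation, and $U$ lies between the infimum and the supremum of its inflow datum $\varphi=U(0,\cdot)|_{v>0}$.

The integral $\int_VvG\,dv$ increases with $\alpha$, and equals $\chi(\lambda-3)/12+O(\chi^2)$ for $\alpha=\lambda\chi$ with $\lambda$ bounded. Hence $\lambda=3+O(\chi)$ and $G=1+O(\chi)$. Any bounded nonnegative solution of the Milne problem satisfies $U\ge e^{-x/(vG)}\varphi$ for $v>0$. Therefore $A\ge c\int_{1/4}^{1/2}\varphi$ on $[0,1]$, and
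\[
U(0,-v)=\int_0^\infty e^{-s}A\big(svG(-v)\big)\,ds\ge c\int_{1/4}^{1/2}\varphi\,,\qquad v>0\,.
\]
Applying this to $U-\inf\varphi$ and to $\sup\varphi-U$, we get $\osc_{v>0}U(0,-v)\le(1-c)\osc\varphi$. The symmetry $G(v)\varphi(v)=G(-v)U(0,-v)$ then gives $\osc\varphi\le C\chi\sup\varphi$. So $U$ is constant up to a factor $1+O(\chi)$, and normalization yields (i).

(ii) Since $\rho_g$ is even, $z_g$ is odd, and for $x>0$
\[
-2e^{\mu x}z_g(x)=\int_{-x}^x\rho_g\,e^{\mu y}\,dy-(e^{2\mu x}-1)\int_x^\infty\rho_g\,e^{-\mu y}\,dy\ge(c-C\mu)\min(1,x)\,.
\]
The second claim holds because $z_g(0)=z_*(0)=0$ and $\partial_xz_g\to\partial_xz_*$ uniformly, by \eqref{z1} and (i).

(iii) Where $\sigma\ne\sigma_*$ we have $|z_g|\le|z_{f-g}|$. By (ii) and \eqref{z1}, this implies $\min(1,|x|)\le Ce^{|x|/4}\nm{f-g}\mu$. It remains to integrate separately over $|x|\le1$ and $|x|>1$.

(iv) By telescoping we may assume $|\xi|\le1$. The function $h=g(\cdot-\xi)-g$ is a stationary solution of \eqref{source} with $\nw F\le\nw h+C|\xi|$. For $t\le1$, Lemma \ref{lem:U} gives
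\[
\nw h\le Ct^{-1/2}|\xi|+o(1)\,t^{-1/4}\nw h+Ct^{1/2}\big(\nw h+|\xi|\big)\,.
\]
We choose $t$ small, and then $\chi$ small.

(v) We correct the weight in the manner of \cite{MW}, by setting
\[
\phi=\omega+\chi v\omega'+\chi^2\big((v^2-\tfrac1{12})\,\omega''-(|v|-\tfrac14)\,|\omega'|\big)=(1+O(\chi))\,\omega\,.
\]
Since $\omega''=4\omega$ and $|\omega'|\ge2\omega-4$, the adjoint generator satisfies
\[
\frac v\chi\,\partial_x\phi+\frac{1+\chi\sign(xv)}{\chi^2}\,(\rho_\phi-\phi)=\frac{\omega''}{12}-\frac{|\omega'|}4+O(\chi)\,\omega\le1-\frac\phi8\,.
\]
Positivity and conservation of mass conclude the proof.
\end{proof}

\section{Dissipation in the macroscopic limit}

In terms of $W=u-u_*$, equation \eqref{macro} reads
\begin{equation}\label{mild}
W(t)=\Gamma_t*W(0)-\frac14\int_0^t\partial_x\Gamma_{t-s}*\Psi(W(s))\,ds\,,\qquad\Psi(W)=|z_*+W|-|z_*|\,.
\end{equation}
As $\Psi$ is pointwise Lipschitz, this problem is globally well posed for the norm $\nm\cdot1$. The point of the next result is that its right hand side does not depend on $T$, nor on how far to the left the excess mass is located.

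\begin{lemma}\label{lem:macro}
Let $n_I$ be a probability density with $\nm{n_I}1<\infty$, and let $u$ solve \eqref{macro} with $u(0)=u_{n_I}$. Then for all $T\ge0$,
\begin{multline*}
Z_1(u(T))+\frac16\int_0^T\inf_{y\in\R}\nm{u(t)-u_*(\cdot-y)}1\,dt\\
\le\big(Z_1(u_*)+5\nm{n_I-n_*}1\big)\exp\Big(C\int(n_*-n_I)_+(1+|x|)\,dx\Big)\,.
\end{multline*}
\end{lemma}

\begin{proof}
By approximation in $L^1((1+e^x)dx)$ we may assume $n_I\in C_c^\infty$. In the time variable $t/12$ the equation is $\partial_tu=\partial_x^2u+\partial_xI(u)$, with $I(u)=3\min(u,1-u)$. By mollifying $I$, one sees that $n=-\partial_xu$ is a weak solution of a drift-diffusion equation with bounded drift. For $t>0$ it is therefore a continuous positive probability density with Gaussian decay, and $e^{2|x|}n\in L^2_{\rm loc}([0,\infty);H^1)$. If $y(t)$ denotes its median, then $I'(u)=3\sign(x-y)$.

We compare the slope of $u$ with that of $u_*$ at the same level, through $w=I(u)-n$. Up to its sign, this is the shape defect function used for reaction-diffusion fronts in \cite{AHR}. We have $\partial_tu=\partial_xw$ and $\partial_tw=\partial_x^2w+I'(u)\partial_xw$, so that Kato's inequality gives
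\begin{equation}\label{kato}
\partial_tw_-\le\partial_x^2w_-+I'(u)\,\partial_xw_-\,.
\end{equation}

\step1{The excess of steepness is integrable in time} For $\eps>0$, let $-\Phi''=(I+\eps)^{-2/3}$ on $(0,1)$, with $\Phi(0)=\Phi(1)=0$. Then $\phi=\Phi/I$ is Lipschitz, and $0\le\phi\le C$ uniformly in $\eps$. We test \eqref{kato} with $\phi(u)$. On $\{w<0\}$ we have $-\partial_xu=n=I(u)+w_-$ and $\partial_tu=-\partial_xw_-$. Hence
\[
\frac d{dt}\int w_-\phi(u)\le\int\partial_xw_-\big((I+w_-)\phi'+I'\phi-w_-\phi'\big)=\int\Phi'(u)\,\partial_xw_-=\int\Phi''(u)\,n\,w_-\,.
\]
We use $n\ge I(u)$ on $\{w<0\}$ and let $\eps\to0$. This yields
\begin{equation}\label{Q}
\int_0^\infty Q\,dt\le C\int w_-(0)\,dx\,,\qquad Q:=\int w_-\,I(u)^{1/3}\,dx\,.
\end{equation}
Since $I(u_*)=n_*$, we have $w(0)=I(u(0))-I(u_*)-(n_I-n_*)$. Set $\nu=(n_*-n_I)_+$. Both $u(0,x)$ and $1-u(0,x)$ are at least $u_*(|x|)-\int_{|x'|>|x|}\nu$, and $\int(n_I-n_*)_+=\int\nu$. Consequently
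\begin{equation}\label{w0}
\int w_-(0)\,dx\le\int\nu\,(1+6|x|)\,dx\,,\qquad\nm{w(0)}1\le4\nm{n_I-n_*}1\,.
\end{equation}

\step2{Behind the median} We claim that
\begin{equation}\label{behind}
\int_{-\infty}^yw_-\,e^{x-y}\,dx\le CQ\,.
\end{equation}
For $x\le y$ write $i(x)=I(u(x))=3\int_{-\infty}^xn$. This function is increasing, $i(y)=3/2$, and $\partial_x\log i\le3+3w_-/i$. Let $x_1$ be the largest $x\le y$ with $i(x)\le\frac34e^{3(x-y)}$, and $x_1=-\infty$ if there is none. On $(x_1,y)$ we have $e^{x-y}\le(4i/3)^{1/3}$, so this interval contributes at most $CQ$. If $x_1$ is finite, integration of $\partial_x\log i$ over $(x_1,y)$ gives $i(x_1)\log2\le3\int_{x_1}^yw_-$. Since $w_-\le n$,
\[
\int_{-\infty}^{x_1}w_-\,e^{x-y}\le\frac13\,e^{x_1-y}\,i(x_1)\le\frac1{\log2}\int_{x_1}^yw_-\,e^{x-y}\,,
\]
which proves \eqref{behind}.

\step3{Conclusion} Let $Y=Z_1(u)=Z_1(n)\ge e^y/2$ and $Y_-=Z_1(w_-)$. From $\partial_tu=\partial_xw$ we get $Y'=-\nm w1+2Y_-$. Testing \eqref{kato} with $e^x$ and using \eqref{behind},
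\[
Y_-'\le-6w_-(y)\,e^y-2\int_y^\infty w_-e^x+4\int_{-\infty}^yw_-e^x\le-2Y_-+CQY\,.
\]
Thus $(Y+Y_-)'+\nm w1\le CQY$. Finally, $\widetilde W=u-u_*(\cdot-y)$ vanishes at $y$ and solves $\partial_x\widetilde W+3\sign(x-y)\widetilde W=w$. Integration on each half-line gives $2\nm{\widetilde W}1\le\nm w1$. We conclude by Gronwall's lemma, \eqref{Q} and \eqref{w0}, after returning to the time variable of \eqref{macro}.
\end{proof}

\section{Retreat of the leading cluster}

To a distribution $f$ we associate its \emph{leading cluster} $\Pi f=m\,g(\cdot-\xi)$. The parameters $m>0$ and $\xi\in\R$ are uniquely determined by
\begin{equation}\label{Pi}
Z_\theta(\Pi f)=Z_\theta(f)\,,\qquad\text{{\it i.e.}}\qquad\log m+\theta\xi=\log\frac{Z_\theta(f)}{Z_\theta(g)}\,,\qquad\text{for }\theta=\mu\text{ and }\theta=1\,.
\end{equation}
The weight $e^x$ selects the right edge of the population, while $e^{\mu x}$ counts the cells behind it according to their contribution to the signal. Note that $m$ may be much smaller than the total mass. We define
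\[
Z=Z_1(f)\,,\qquad D=e^\xi\iint(\Pi f-f)_+\,\omega(x-\xi)\,dv\,dx\,,\qquad N=\nm{u_f-u_{\Pi f}}1\,.
\]
The \emph{deficit} $D$ is a strong but one-sided distance to the leading cluster, and $N$ is a weak distance. We always have $D\le CZ$.

The transformation $f\mapsto af(\cdot-b)$, with $a>0$, preserves solutions and multiplies $Z$, $D$ and $N$ by $ae^b$. In the proofs of the next two lemmas we may therefore assume $\Pi f(0)=g$. Then $h=f-g$ solves \eqref{source} with
\[
F=\sigma f-\sigma_*g=\sigma h+(\sigma-\sigma_*)g\,.
\]
We set
\[
\delta=D(0)=\nw{h_-(0)}\le C\,,\qquad E(t)=\nm{h(t)}\mu+\nm{h(t)}1\,.
\]
By \eqref{Pi} we have $\nm{h(0)}\theta=2\nm{h_-(0)}\theta$ for $\theta=\mu,1$, and thus $E(0)\le4\delta$. Estimate \eqref{U1}, Lemma \ref{lem:g}(iii) and Gronwall's lemma give
\begin{equation}\label{lip}
E(t)+\nm{F(t)}\mu+\nm{F(t)}1+\nw{(\sigma(t)-\sigma_*)g}\le C_TE(s)\,,\qquad0\le s\le t\le T\,.
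\end{equation}
By \eqref{moment} applied to $f$, the moments $Z_\mu(f(t))$ and $Z_1(f(t))$ stay in $[1/C_T,C_T]$. The parameters of $\Pi f(t)$ consequently satisfy
\begin{equation}\label{param}
|\log m(t)|+|\xi(t)|\le C_TE(t)\le C_T\delta\,,\qquad t\le T\,.
\end{equation}
We first show that the weak distance controls the deficit, by an inequality of Lasota--Yorke type \cite{LY}.

\begin{lemma}\label{lem:LY}
Along every solution, for $t\le T$,
\begin{equation}\label{short}
D(t)+|Z(t)-Z(0)|\le C_TD(0)\,,\qquad Z(t)\ge Z(0)/C_T\,.
\end{equation}
Moreover, there is a universal $T_0$ such that $D(T_0)\le\frac12D(0)+CN(0)$.
\end{lemma}

\begin{proof}
Splitting the line at $x=-R$ gives the interpolation inequality
\begin{equation}\label{interp}
\nm\varphi\theta\le e^{-2R}\nw\varphi+e^R\nm\varphi1\,,\qquad0\le\theta\le1\,,\quad R\ge0\,.
\end{equation}
Fix $s\le t\le T$. Let $k_0=\min(f(s),g)=g-h_-(s)$, and let $k(t)\le f(t)$ be its evolution from time $s$ under the linear equation with coefficient $\sigma$. The difference $k-\PP_{t-s}k_0$ satisfies \eqref{duhamel} with zero datum and $F_0=(\sigma-\sigma_*)\PP_{t-s}k_0$. Since $0\le\PP_{t-s}k_0\le g$, its norm $\nw\cdot$ is at most $C_TE(s)$ by \eqref{lip}. Now
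\[
h_-(t)\le\PP_{t-s}h_-(s)+|k(t)-\PP_{t-s}k_0|\,.
\]
Lemma \ref{lem:g}(v), and \eqref{interp} with $\theta=0$ and $R=t-s$, yield
\begin{equation}\label{neg}
\nw{h_-(t)}\le Ce^{-c(t-s)}\nw{h_-(s)}+C_TE(s)\,.
\end{equation}
Using $h_-\le g$, \eqref{param} and Lemma \ref{lem:g}(iv), we also have
\begin{equation}\label{recenter}
D(t)\le e^{3|\xi(t)|}\big(\nw{h_-(t)}+\nw{\Pi f(t)-g}\big)\le\nw{h_-(t)}+C_TE(t)\,.
\end{equation}
The choice $s=0$ completes the proof of \eqref{short}. For $0<s\le1\le T_0$ we obtain
\begin{equation}\label{DT0}
D(T_0)\le Ce^{-cT_0}\delta+C_{T_0}E(s)\,.
\end{equation}

To estimate $E(s)$, consider $\varphi=\Gamma_s*\rho_{h(0)}=-\partial_x\Gamma_s*u_{h(0)}$. It satisfies $\nm\varphi1\le Cs^{-1/2}N(0)$ and $\nw{\varphi_-}\le C\delta$. Also $Z_\mu(\varphi)=0$, so that $\nm\varphi\mu=2\nm{\varphi_-}\mu$. We bound $h(s)-\varphi$ by Lemma \ref{lem:U} and \eqref{lip}, and apply \eqref{interp} to $\varphi_-$:
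\[
E(s)\le C\big(s^{1/2}+o(1)\,s^{-1/4}+e^{-2R}\big)\,\delta+Ce^Rs^{-1/2}N(0)\,.
\]
In \eqref{DT0} we now choose $T_0$ large, then $s$ small and $R$ large, and finally $\chi$ small.
\end{proof}

The core of the argument is the comparison with the macroscopic equation, with errors that are small relative to $D(0)$.

\begin{lemma}\label{lem:compare}
Along every solution, for every $T\ge1$,
\[
Z(T)+\frac1{12}\int_0^TN(t)\,dt\le Z(0)+\big(C+o(1)\big)D(0)\,.
\]
\end{lemma}

\begin{proof}
We write $\varphi\simeq\psi$ if $\nm{\varphi(t)-\psi(t)}1\le o(1)\,t^{-1/4}\delta$ for $0<t\le T$.

\step1{Diffusion approximation} By \eqref{source}, \eqref{U2} and \eqref{lip},
\[
h(t)\simeq\Gamma_t*\rho_{h(0)}-\int_0^t\partial_x\Gamma_{t-s}*\int_V|v|F(s)\,dv\,ds\,.
\]
The right hand side does not depend on $v$, so $h\simeq\rho_h$. Since $|g-\rho_g|\le C\chi g$, it follows that $F\simeq\rho_F$, and $\int_V|v|F\,dv\simeq\rho_F/4$. Integrating over $(x,\infty)\times V$ we find
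\begin{equation}\label{approx}
u_h(t)\simeq\Gamma_t*u_h(0)-\frac14\int_0^t\partial_x\Gamma_{t-s}*u_F(s)\,ds\,.
\end{equation}

\step2{Closure of the flux} We claim that $u_F\simeq\Psi(u_h)$. First, $Z_\mu(h(0))=0$, so \eqref{moment} and \eqref{lip} imply
\begin{equation}\label{Zmu}
|Z_\mu(h(t))|\le C_T\,\mu\,\delta\,.
\end{equation}
By \eqref{z2} we have $z_f\le e^{-x}Z_1(f)-\frac12e^{-\mu x}Z_\mu(f)$, and also $|u_h|\le C_Te^{-x}$. Let $R$ be larger than a suitable $C_T$. For $x\ge R$, both $z_f$ and $z_*+u_h$ are then negative, and $u_F=-u_h=\Psi(u_h)$. For $x\le-R$ we use
\[
|u_F|+|\Psi(u_h)|\le e^{-\mu x}\big(\nm F\mu+\nm h\mu\big)\,,
\]
which contributes at most $C_Te^{-R/2}\delta$ to the norm.

Let $|x|\le R$. By \eqref{z1}, almost everywhere,
\[
\rho_F=-\partial_x\big(|z_f|-|z_g|\big)+\mu\big(\sigma\zeta_h+(\sigma-\sigma_*)\zeta_g\big)\,.
\]
This holds whatever the value of $\sigma$ on $\{z_f=0\}$, since $\partial_xz_f=0$ almost everywhere on that set. We integrate from $x$ to $R$ and use Lemma \ref{lem:g}(iii):
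\[
\big|u_F(x)-|z_g+z_h|(x)+|z_g|(x)-(z_h-u_h)(R)\big|\le C_{T,R}\,\mu\,\delta\,.
\]
By \eqref{z2} and \eqref{Zmu} we have $|z_h-u_h|\le C_{T,R}\,\mu\,\delta$ on $[-R,R]$. It remains to replace $z_g$ by $z_*$. Let $\eta=\sup_{|x|\le R}|z_g/z_*-1|$, which tends to zero by Lemma \ref{lem:g}(ii). If $\eta\le1/2$, then
\[
\big||z_g+u_h|-|z_g|-\Psi(u_h)\big|\le4\eta\,|u_h|\,,
\]
because the left hand side vanishes when $|u_h|\le|z_*|/2$, and never exceeds $2\eta|z_*|$. The claim follows by letting first $(\chi,\mu)\to0$ and then $R\to\infty$.

\step3{The macroscopic initial datum} The function $n_*+\rho_{h(0)}$ need not be a probability density, so we modify it. In this step $h=h(0)$, and nothing depends on $T$. Set
\[
\nu_-=\min(\rho_{h_-},n_*)\,,\qquad\nu_+=\rho_{h_+}\min(1,e^{\mu x})\,.
\]
Since $\rho_{h_-}\le\rho_g$, we have $\rho_{h_-}-\nu_-\le(1-n_*/\rho_g)_+\,\rho_{h_-}$. The factor is at most one and tends to zero locally uniformly, while $(1+e^x)/\omega$ vanishes at infinity. Hence $\int(\rho_{h_-}-\nu_-)(1+e^x)\le o(1)\delta$. Moreover
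\[
\nm{\rho_{h_+}-\nu_+}1+\Big|\int\nu_+-\nm{h_+}\mu\Big|+\big|\nm{h_-}0-\nm{h_-}\mu\big|\le C\mu\,\delta\,.
\]
As $\nm{h_+}\mu=\nm{h_-}\mu$, the nonnegative function $n_*-\nu_-+\nu_+$ has mass $1+o(1)\delta$. Dividing it by its mass, we obtain a probability density $n_I$ with
\[
\nm{n_I-n_*-\rho_h}1\le o(1)\,\delta\,,\qquad\nm{n_I-n_*}1+\int(n_*-n_I)_+(1+|x|)\,dx\le C\delta\,.
\]
Since $\delta\le C$, Lemma \ref{lem:macro} shows that the corresponding solution $u$ satisfies
\begin{equation}\label{macro2}
Z_1(u(T)-u_*)+\frac16\int_0^T\inf_y\nm{u-u_*(\cdot-y)}1\,dt\le C\delta\,,
\end{equation}
with $C$ independent of $T$.

\step4{Conclusion} We subtract \eqref{mild} from \eqref{approx}. Steps 2 and 3 and Gronwall's lemma give $u_h\simeq u-u_*$. In particular
\[
Z(T)-Z(0)=Z_1(u_h(T))=Z_1(u(T)-u_*)+o(1)\,\delta\,.
\]
By \eqref{Pi}, \eqref{param} and \eqref{Zmu}, the parameters of $\Pi f(t)$ satisfy $|\xi|\le C_T\delta$ and $|m-1|\le C_T\mu\delta$. We also have $u_g(x-\xi)-u_g(x)=\int_{x-\xi}^x\rho_g$ and $\nm{\rho_g-n_*}1=o(1)$. Therefore $u_{\Pi f}-u_g\simeq u_*(\cdot-\xi)-u_*$, and for every $y$,
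\[
u_f-u_{\Pi f}\simeq\big(u-u_*(\cdot-y)\big)+\big(u_*(\cdot-y)-u_*(\cdot-\xi)\big)\,.
\]
The left hand side has vanishing moment $Z_1$, and the second bracket has constant sign. Up to the error, the norm of the second bracket is thus at most that of the first. This gives
\[
N(t)\le2\inf_y\nm{u(t)-u_*(\cdot-y)}1+o(1)\,t^{-1/4}\delta\,,
\]
and the lemma follows from \eqref{macro2}.
\end{proof}

We can now modify $Z$ into a strict Lyapunov functional.

\begin{proposition}\label{prop:H}
If $\eps_0$ is small enough, then for every solution there is a $C^1$ function $H(t)$ such that
\[
H'\le-cD\,,\qquad|H-Z|\le CD\,,\qquad cZ\le H\le CZ\,.
\]
\end{proposition}

\begin{proof}
The preceding lemmas can be applied from any initial time. Integration of Lemma \ref{lem:LY} gives $\int_0^TD\le CD(0)+C\int_0^TN$, with $C$ independent of $T$. By Lemma \ref{lem:compare}, there are universal $c_1,C_1>0$ such that, for each $T\ge1$,
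\[
Z(t+T)+c_1\int_t^{t+T}D\,ds\le Z(t)+C_1D(t)\,,\qquad t\ge0\,,
\]
as soon as $\chi$ and $\mu$ are small in terms of $T$. We fix $A=C_1+1$, then $T=\max(1,A/c_1)$, and then $\eps_0$. The functions $Z$ and $D$ are continuous, and we set
\[
H(t)=\frac1T\int_t^{t+T}\Big(Z(s)+A\Big(1-\frac{s-t}T\Big)D(s)\Big)\,ds\,.
\]
Then
\[
TH'(t)=Z(t+T)-Z(t)-AD(t)+\frac AT\int_t^{t+T}D\,ds\le-D(t)\,.
\]
The other bounds follow from \eqref{short} and $D\le CZ$.
\end{proof}

\section{Decay to a single cluster}

\subsection*{Meeting of the two edges}
By homogeneity we assume $M=1$. The mirror image $f(t,-x,-v)$ is again a solution, so everything in Section 5 has a counterpart for the left edge. We distinguish the right and left edges by superscripts $\pm$. Thus $\Pi^\pm f=m^\pm g(\cdot-\xi^\pm)$ has the same moments $Z_{\pm\mu}$ and $Z_{\pm1}$ as $f$. The relative deficit and the width of the population are
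\[
d=\frac{D^+}{Z^+}+\frac{D^-}{Z^-}\le C\,,\qquad\Lambda=\log\frac{Z_1(f)\,Z_{-1}(f)}{Z_1(g)^2}=\log(m^+m^-)+\xi^+-\xi^-\,.
\]
By the Cauchy--Schwarz inequality, $\Lambda\ge-C$. We also set
\[
\dist(f,\xi)=\nm h1+\nm h{-1}+\nw{h_-}\,,\qquad\text{where }h=f(\cdot+\xi)-g\,.
\]
Lemma \ref{lem:g}(iv) implies $\dist(f,\xi')\le C(\dist(f,\xi)+|\xi-\xi'|)$ for $|\xi-\xi'|\le1$. The next lemma says that the two edges can only be at rest if they belong to the same cluster.

\begin{lemma}\label{lem:static}
There is a universal $d_0>0$ such that, for $f\ge0$ of unit mass:
\begin{enumerate}[\rm(i)]
\item if $e^{\mu\Lambda}d\le d_0$, then $|\Lambda|+|\log m^+|+\dist(f,\xi^+)\le Cd$;
\item if $\dist(f,\xi)\le d_0$, then $|\Lambda|+|\xi^+-\xi|+d\le C\dist(f,\xi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (ii) follows from \eqref{Pi} and the first inequality in \eqref{recenter}, applied at both edges. In part (i) we have $d\le Cd_0$. The definitions give
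\begin{equation}\label{basic}
\nm{(\Pi^\pm f-f)_+}0\le Cm^\pm d\,,\qquad\nm{f-\Pi^\pm f}{\pm\theta}\le Cm^\pm e^{\pm\theta\xi^\pm}d\quad\text{for }\theta=\mu,1\,.
\end{equation}
The first inequality shows that $m^\pm\le2$. Suppose that $m^+\le3/4$. Then $r=(f-\Pi^+f)_+$ has mass at least $1/4$, and H\"older's inequality yields
\[
4^{-1-\mu}\le\nm r\mu\,\nm r{-1}^{\mu}\le Cd\,m^+e^{\mu\xi^+}Z_{-1}(f)^\mu\le Cd\,(m^+)^{1-\mu}e^{\mu\Lambda}\le Cd_0\,.
\]
This is impossible for small $d_0$. Hence $m^+>3/4$, and likewise $m^->3/4$. Both functions $\min(f,\Pi^\pm f)$ then have mass at least $2/3$, so $\min(\Pi^+f,\Pi^-f)$ has mass at least $1/3$. By Lemma \ref{lem:g}(i) this forces $|\xi^+-\xi^-|\le C$.

Translate so that $\xi^+=0$. Since $z_{\Pi^-f}$ vanishes at $\xi^-$, we deduce from \eqref{z1} and \eqref{basic} that
\[
m^+|z_g(\xi^-)|\le|z_{f-\Pi^+f}(\xi^-)|+|z_{f-\Pi^-f}(\xi^-)|\le Cd\,.
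\]
Thus $|\xi^-|\le Cd$ by Lemma \ref{lem:g}(ii). Restricting \eqref{basic} to $|x|\le1$ and using Lemma \ref{lem:g}(iv), we get $|m^+-m^-|\le Cd$, and then $\nw{\Pi^+f-\Pi^-f}\le Cd$. Therefore $\nm{f-m^+g}{\pm1}\le Cd$. Comparison of the masses gives $|m^+-1|\le Cd$, and (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The stationarity of $g$ is contained in Lemma \ref{lem:g}(ii). By Proposition \ref{prop:H}, the modified width $\HH=\log\big(H^+H^-/Z_1(g)^2\big)$ satisfies
\[
\HH'\le-cd\,,\qquad|\HH-\Lambda|\le Cd\le C\,.
\]
It is nonincreasing and bounded below. Hence $\Lambda$ is bounded and $d$ is integrable on $(0,\infty)$. Along a sequence of times tending to infinity we have $d\to0$, and then $\HH\to0$ by Lemma \ref{lem:static}(i). So $\HH$ decreases to zero.

By the same lemma, at each time either $d\ge ce^{-\mu\HH}$ or $d\ge c\HH$. We arrive at
\begin{equation}\label{ode}
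\HH'\le-c\min\big(\HH,\,e^{-\mu\HH}\big)\,,\qquad\HH(0)\le\ell+C\,,
\end{equation}
where $\ell$ is now the rescaled spread. Let $\eta>0$ be a small universal constant. Integration of \eqref{ode} shows that $\HH(t_1)\le\eta$ at the time $t_1=C\big(1+(e^{\mu\ell}-1)/\mu\big)$, and that $\HH$ decays exponentially afterwards. By \eqref{short}, for $t\ge t_1+1$,
\[
d(t)\le C\int_{t-1}^td(s)\,ds\le C\HH(t-1)\le C\HH(t_1)\,e^{-c(t-t_1)}\,.
\]
For $\eta$ small, Lemma \ref{lem:static}(i) applies at all these times. Again by \eqref{short}, the quantity
\[
\log\big(Z^+/Z_1(g)\big)=\xi^++\log m^+
\]
varies by at most $Cd(t)$ on $[t,t+1]$. It therefore converges to a limit $x_\infty$, and
\[
|\xi^+(t)-x_\infty|+\dist(f(t),x_\infty)\le C\HH(t_1)\,e^{-c(t-t_1)}\,,\qquad t\ge t_1+1\,.
\]
In the original variables, this is the assertion of the theorem.
\end{proof}

If $\delta_I=\dist(f_I,\xi)$ is small enough, then $\HH(0)+d(0)\le C\delta_I$ by Lemma \ref{lem:static}(ii). We can take $t_1=0$ above, and use \eqref{short} for $t\le1$. This gives the stability estimate
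\begin{equation}\label{stability}
|x_\infty-\xi|\le C\delta_I\,,\qquad\dist(f(t),x_\infty)\le C\delta_I\,e^{-ct}\,,\qquad t\ge0\,.
\end{equation}

\subsection*{Slow motion of two clusters}

\begin{proof}[Proof of Proposition \ref{prop:slow}]
We work in rescaled variables, where $\eps=e^{-\mu L}$ is as small as we wish. Let $t_j=jT$, with a large universal $T$. We construct distributions $\phi^\pm(t)\ge0$ of unit mass and centers $\xi_j^\pm$, starting from $\xi_0^\pm=\pm L/2$ and $\phi^\pm(0)=g(\cdot-\xi_0^\pm)$. On $[t_j,t_{j+1}]$, let $\phi^\pm$ solve the linear equation with coefficient
\[
\sigma^\pm=\sigma\quad\text{for }|x-\xi_j^\pm|\le1\,,\qquad\sigma^\pm=\sigma_*(x-\xi_j^\pm)\quad\text{otherwise}\,.
\]
With $r=f-\phi^+-\phi^-$, we prove by induction that for $j\le c/(\mu\eps)$,
\begin{equation}\label{induction}
\delta_j:=\max_\pm\dist(\phi^\pm(t_j),\xi_j^\pm)\le C_2\eps\,,\qquad|\xi_j^\pm-\xi_0^\pm|\le C_3j\eps\,,\qquad\nm{r(t_j)}0\le C_4\,j\,e^{-L/4}\,.
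\end{equation}
For $c$ small and $\mu L$ large, we have $C_3j\eps\le1/\mu$ and $C_4(j+1)e^{-L/4}<\eps$ in this range, since $\mu\le1/16$.

Assume \eqref{induction} at step $j$. We treat $\phi^+$, the other cluster being symmetric, and translate so that $\xi_j^+=0$. Let $(\hat f,\hat\sigma)$ be a solution of the nonlinear problem with $\hat f(t_j)=\phi^+(t_j)$, and let $\xi_{j+1}^+$ be its limiting position. By \eqref{stability}, $|\xi_{j+1}^+|+\dist(\hat f(t),0)\le C\delta_j$. In view of \eqref{z1} and Lemma \ref{lem:g}(ii), this implies $\hat\sigma=\sigma_*$ for $|x|>1$.

Consider the times $t\in[t_j,t_{j+1}]$ up to which $\nm r0\le\eps$. By \eqref{z1} and \eqref{duhamel},
\begin{equation}\label{external}
|z_f-z_{\phi^+}|\le e^{-\mu x}\nm{\phi^-}\mu+\nm r0\le C_T\,\eps\,e^{\mu|x|}\,.
\end{equation}
Hence $\sigma^+\ne\hat\sigma$ only at points of $[-1,1]$ where $|z_{\hat f}|\le\eta:=C_T\eps+\nm{\phi^+-\hat f}0$. Let $a\le b$ be the extreme points of this set. Lemma \ref{lem:g}(ii) gives $b-a\le C(\eta+\delta_j)$, so that by \eqref{z1},
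\[
\int_a^b\rho_{\hat f}\,dx\le2\eta+C\mu(\eta+\delta_j)\,.
\]
The difference $\phi^+-\hat f$ solves \eqref{source} with zero datum and $F=\sigma^+(\phi^+-\hat f)+(\sigma^+-\hat\sigma)\hat f$. Gronwall's lemma yields
\begin{equation}\label{close}
\nw{\phi^+-\hat f}\le C_T(\eps+\mu\delta_j)\,.
\end{equation}
In particular $\sigma_*z_{\phi^+}\ge ce^{-\mu|x|}$ for $|x|\ge1$. This dominates \eqref{external} when $|x|\le L/4$, so $\sigma=\sigma^+$ there, and $\nm{(\sigma-\sigma^+)\phi^+}0\le Ce^{-L/4}$.

The remainder $r$ solves \eqref{source} with $F=\sigma r+\sum_\pm(\sigma-\sigma^\pm)\phi^\pm$. The homogeneous evolution is a contraction in $L^1$, and \eqref{duhamel} bounds the effect of the source. Thus
\[
\nm{r(t)}0\le\nm{r(t_j)}0+C_4e^{-L/4}<\eps\,,
\]
with $C_4$ depending only on $T$. By continuity, all these estimates hold up to $t_{j+1}$. Finally, \eqref{stability} and \eqref{close} give
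\[
\delta_{j+1}\le Ce^{-cT}\delta_j+C_T(\eps+\mu\delta_j)\le\tfrac12\delta_j+C_T\eps\,,
\]
if $T$ is large and then $\eps_0$ is small. This closes the induction with $C_2=2C_T$ and $C_3=CC_2$. On each interval $[t_j,t_{j+1}]$ we have shown that $f$ is within $C\eps$ of $g(\cdot-\xi_j^+)+g(\cdot-\xi_j^-)$ in $L^1$. The proposition follows after returning to the original variables.
\end{proof}

\end{document}
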